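\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ext}{\mathbf{E}}
\newcommand{\ret}{\mathcal{R}}
\newcommand{\emptyw}{\varepsilon}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\init}{init}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Fold-connected languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goulet-Ouellet proved that the return groups of a uniformly recurrent suffix-connected language are all conjugate, and found their rank. We weaken suffix-connectedness to a condition which is necessary as well as sufficient, and we extend the rank formula to the case where short words are excepted. The condition is measured by a non-decreasing sequence of integers obtained from extension graphs. For linearly recurrent languages, sublinear growth of this sequence already forces the return groups of all long words to be conjugate. For all primitive substitutive languages, we show that conjugacy of the return groups, with or without exceptions, is decidable. We end with a binary language whose return sets all generate the free group, although it is neither eventually suffix-connected nor eventually prefix-connected.
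\end{abstract}

\maketitle

\section{Introduction}

In \cite{GO}, Goulet-Ouellet studied the \emph{return groups} of a uniformly recurrent language $L$ on an alphabet $A$, that is, the subgroups of the free group $F(A)$ generated by the return sets of non-empty words. Extending work of Berth\'e et al.\ \cite{BDD}, he proved that if $L$ is suffix-connected, then these groups are all conjugate and have rank $n-c+1$ \cite[Theorem~1.1]{GO}. Here $n=\Card(A)$, and $c$ counts the components of the extension graph of the empty word.

The strongest later results that we know of are due to Gheeraert, Goulet-Ouellet, Leroy and Stas \cite{GGLS}. In line with \cite[Theorem~21]{GGLS}, call $L$ \emph{eventually stable} if the return groups of all long enough words are conjugate. These authors showed that eventually suffix-connected languages are eventually stable, leaving the rank undetermined \cite[Proposition~12]{GGLS}. They also gave algorithms for substitutive languages, which apply either to images of the return groups in a finite group, or in $F(A)$ under extra assumptions on the substitution \cite[Section~4]{GGLS}.

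Our aim is to determine exactly when the conclusion of \cite[Theorem~1.1]{GO} holds, and to decide it for substitutive languages without such assumptions. We merge the components of the order $m$ extension graph of the empty word by a folding rule. This yields two integers $c_m$ and $n_m$, with $c_1=c$ and $n_1=n$, and a property of words that we call \emph{fold-connectedness} (Definition~\ref{d:fold}).

\begin{theorem}\label{t:main}
Let $L$ be a uniformly recurrent language and let $M\geq1$. The following are equivalent:
\begin{enumerate}
\item The return groups of the words of length at least $M$ are all conjugate.
\item Every word of $L$ of length at least $M$ is fold-connected.
\item $c_m=c_M$ for all $m\geq M$.
\end{enumerate}
When these conditions hold, the groups in (1) have rank $n_M-c_M+1$.
\end{theorem}

Suffix-connected words are fold-connected, and so are prefix-connected words. The case $M=1$ therefore contains \cite[Theorem~1.1]{GO}, and shows that the rank $n-c+1$ is forced by conjugacy alone. The general case answers \cite[Question~10.2]{GO}, rank included. Theorem~\ref{t:main} has a short proof using the tools of \cite{GO}, and it is close to the description of eventual stability by Rauzy groups in \cite[Proposition~7]{GGLS}. What it adds is a condition on individual words, the exact threshold and the rank.

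Most of our work goes into the next two results. By Theorem~\ref{t:main}, $L$ is eventually stable if and only if the non-decreasing sequence $(c_m)$ is bounded. Under linear recurrence, much less is needed.

\begin{theorem}\label{t:gap}
For every integer $\kappa\geq2$ there is $\delta>0$ with the following property. If $L$ is linearly recurrent with constant $\kappa$ and $c_m\leq\delta m$ for all large $m$, then $L$ is eventually stable.
\end{theorem}

Linear recurrence cannot be dropped: in general, $c_m$ can tend to infinity arbitrarily slowly (Example~\ref{e:slow}). In the substitutive case, the infinitely many conditions of Theorem~\ref{t:main} reduce to one finite test.

\begin{theorem}\label{t:decide}
Let $L$ be the set of factors of $\tau(y)$, where $y$ is a fixed point of a primitive substitution $\sigma$ and $\tau$ is a non-erasing morphism. Then either $(c_m)$ is bounded or $c_m=\Theta(m)$. There is an algorithm which, given $\sigma$, $\tau$ and the first letter of $y$, decides which case occurs. In the first case, it computes the least $M$ for which the conditions of Theorem~\ref{t:main} hold, and a basis of a group in the corresponding conjugacy class.
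\end{theorem}

In particular, one can decide whether all return groups of $L$ are conjugate, and whether they all equal $F(A)$. Our last result shows that fold-connectedness reaches beyond the earlier sufficient conditions and their mirror images.

\begin{theorem}\label{t:example}
Let $L$ be the set of factors of the words defined by
\[
W_0=bb,\qquad W_{k+1}=W_kW_k\,a\,W_k\,aabaa\,W_k\,a\,W_kW_k .
\]
Then $L$ is primitive substitutive and all its return groups equal $F(\{a,b\})$. However, infinitely many words of $L$ are not suffix-connected, and infinitely many are not prefix-connected.
\end{theorem}

Section~\ref{s:fold} defines fold-connectedness. Sections~\ref{s:digraphs} and~\ref{s:return} relate it to folded digraphs and to return sets, and Section~\ref{s:main} proves Theorem~\ref{t:main}. Section~\ref{s:lr} treats linearly recurrent languages. Section~\ref{s:patterns} contains the main technical result, a finite-state description of the steps at which return groups shrink. Theorem~\ref{t:decide} is deduced from it in Section~\ref{s:subst}, and Section~\ref{s:example} deals with the example.

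\section{Fold-connectedness}
\label{s:fold}

Throughout, $L$ is an infinite factor-closed language on a finite alphabet $A\subseteq L$, and $L_m=L\cap A^m$. We assume that $L$ is \emph{uniformly recurrent}: each of its words is a factor of all its long enough words. Positions are numbered from $0$, and $w[i:j]$ is the factor of $w$ at positions $i,\dots,j-1$. The maps $\tail$ and $\init$ delete the first and the last letter respectively.

For $w\in L$ and $m\geq1$, the \emph{extension graph} $\ext_m(w)$ is the following bipartite graph. Its left vertices are the $u\in L_m$ with $uw\in L$. Its right vertices are disjoint copies of the $v\in L_m$ with $wv\in L$. Its edges are the pairs $(u,v)$ with $uwv\in L$.

Following \cite{GO}, a word $w$ is \emph{suffix-connected} if it has a factorization $w=py$ such that the left vertices $ap$, for $a\in A$ and $aw\in L$, lie in one component of $\ext_{|p|+1}(y)$. \emph{Prefix-connectedness} is the mirror notion.

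\begin{definition}\label{d:fold}
Let $\approx_m$ be the least equivalence relation on the vertices of $\ext_m(\emptyw)$ such that:
\begin{itemize}
\item[(C)] adjacent vertices are equivalent;
\item[(F)] if $a\in A$ and $(u,v)$, $(u',v')$ are edges of $\ext_m(a)$, then the left vertices $u,u'$ are equivalent if and only if the right vertices $v,v'$ are.
\end{itemize}
Write $\lambda_m(u)$ for the class of the left vertex $u$, and $\rho_m(v)$ for the class of the right vertex $v$. Let $c_m$ be the number of classes, and let $n_m$ be the number of pairs $(\lambda_m(u),a)$ with $u\in L_m$, $a\in A$ and $ua\in L$. A word $w\in L_m$ is \emph{fold-connected} if $\lambda_{m+1}(aw)$ is the same for all letters $a$ with $aw\in L$.
\end{definition}

The relation $\approx_m$ exists because (C) and (F) hold for the total relation and are preserved by intersections. It can be computed from $L_{2m+1}$. We extend $\lambda_m$ and $\rho_m$ to longer words of $L$ by applying $\lambda_m$ to the suffix of length $m$, and $\rho_m$ to the prefix of length $m$.

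\begin{remark}
The integer $c_m$ is at most the number of components of $\ext_m(\emptyw)$. For $m=1$, rule (F) adds nothing, since $u,u'$ are both adjacent to the right vertex $a$, and $v,v'$ to the left vertex $a$. Hence $c_1=c$ and $n_1=n$.
\end{remark}

\section{Folded digraphs}
\label{s:digraphs}

A \emph{digraph} over $A$ consists of a finite vertex set $V$ and a set of edges contained in $V\times A\times V$. A \emph{morphism} is a map on vertices which sends edges to edges with the same label. Our paths and loops follow the direction of the edges. A digraph is \emph{folded} if distinct edges with the same label have distinct origins and distinct termini. In a folded digraph, a path is determined by its label and either of its endpoints.

The group $\pi(\Gamma,p)\leq F(A)$ consists of the labels of closed walks at $p$, where an edge may also be crossed backwards, with inverse label. We use the following standard facts \cite{St,KM}.
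\begin{itemize}
\item Every connected digraph has a largest folded quotient, its \emph{folding}. The folding has the same groups, and every morphism to a folded digraph factors through it.
\item If $\Gamma$ is folded, then a word of $A^*$ lies in $\pi(\Gamma,p)$ if and only if it labels a loop at $p$.
\item If $\Gamma$ is folded and strongly connected, then it is determined up to isomorphism by $\pi(\Gamma,p)$. The rank of this group is the number of edges, minus the number of vertices, plus one.
\end{itemize}

Let $S_m$ be the digraph whose vertices are the classes of $\approx_m$, with an edge $(\lambda_m(u),a,\rho_m(v))$ for each $a\in A$ and each edge $(u,v)$ of $\ext_m(a)$. Rule (F) says that $S_m$ is folded. It has $c_m$ vertices and $n_m$ edges.

\begin{lemma}\label{l:paths}
Let $uwv\in L$ with $|u|,|v|\geq m$. Then $w$ labels a path in $S_m$ from $\lambda_m(u)=\rho_m(wv)$ to $\lambda_m(uw)=\rho_m(v)$.
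\end{lemma}

\begin{proof}
By (C), $\lambda_m(uw')=\rho_m(w''v)$ for every factorization $w=w'w''$. Consecutive vertices of this form are joined by an edge labeled by the corresponding letter of $w$.
\end{proof}

Words of $L$ extend on both sides, so we may apply the lemma when only one of $u$, $v$ is given. It shows that $S_m$ is strongly connected. The next lemma identifies $S_m$ with the folding of a Rauzy graph of level $m$.

\begin{lemma}\label{l:universal}
Let $\Gamma$ be folded, and let $f$ map $L_m$ to the vertices of $\Gamma$. Suppose that $(f(\init(av)),a,f(v))$ is an edge whenever $a\in A$ and $av\in L_{m+1}$. Then $\rho_m(v)\mapsto f(v)$ is a well-defined morphism $S_m\to\Gamma$.
\end{lemma}

\begin{proof}
If $u,v\in L_m$ and $uv\in L$, then $u$ labels a path from $f(u)$ to $f(v)$. Hence $f(v)$ depends only on $u$; call it $f'(u)$. Color each left vertex $u$ of $\ext_m(\emptyw)$ by $f'(u)$, and each right vertex $v$ by $f(v)$. The relation of having the same color satisfies (C). If $(u,v)$ is an edge of $\ext_m(a)$, then $f'(u)=f(\init(av))$, so $(f'(u),a,f(v))$ is an edge of $\Gamma$. Since $\Gamma$ is folded, the relation also satisfies (F). It therefore contains $\approx_m$, and the coloring induces the required morphism.
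\end{proof}

Part (2) below is the argument of \cite[Proposition~5.3]{GO}.

\begin{proposition}\label{p:levels}
Let $m\geq1$ and $w\in L_m$.
\begin{enumerate}
\item $w$ is fold-connected if and only if $\rho_{m+1}(wb)$ is the same for all letters $b$ with $wb\in L$.
\item If $w$ is suffix-connected or prefix-connected, then it is fold-connected.
\item The map $\rho_{m+1}(v)\mapsto\rho_m(v)$ is a morphism $S_{m+1}\to S_m$, onto on vertices and edges. It is an isomorphism if and only if $c_{m+1}=c_m$, if and only if all words of $L_m$ are fold-connected.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{(1)} If $awb\in L$, then $w$ labels a path from $\rho_{m+1}(wb)$ to $\lambda_{m+1}(aw)$. As $S_{m+1}$ is folded, these paths have a common origin if and only if they have a common terminus.

\textbf{(2)} Let $w=py$, and let $s,s'$ be left vertices of $\ext_{|p|+1}(y)$ with a common neighbor $t$. The words $sy$, $s'y$ and $yt$ have length $m+1$, and $t$ labels paths from both $\lambda_{m+1}(sy)$ and $\lambda_{m+1}(s'y)$ to $\lambda_{m+1}(yt)$. So $\lambda_{m+1}(sy)$ depends only on the component of $s$. This settles the suffix-connected case. The other case follows from the mirror argument and (1).

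\textbf{(3)} Lemma~\ref{l:universal} gives the morphism. It is onto because every edge of $S_m$ has the form $(\rho_m(av),a,\rho_m(v))$ with $av\in L_{m+2}$. Thus it is an isomorphism exactly when $c_{m+1}=c_m$. In that case $\rho_{m+1}(wb)$ depends only on $w$, so all words of $L_m$ are fold-connected by (1). Conversely, if they all are, then $f(w)=\rho_{m+1}(wb)$ satisfies the hypothesis of Lemma~\ref{l:universal} with $\Gamma=S_{m+1}$. As $f$ is onto, $c_{m+1}\leq c_m$.
\end{proof}

\section{Return sets}
\label{s:return}

The \emph{return set} $\ret_w$ of $w\in L$ consists of the non-empty words $r$ such that $rw\in L$ and $w$ occurs in $rw$ exactly twice, as a prefix and as a suffix. It is finite, and $\ret_\emptyw=A$. Put $K_w=\langle\ret_w\rangle$. The two-sided return sets of \cite{GO} are the conjugates $u^{-1}\ret_{uv}u$, so they give no further conjugacy classes.

If $zw\in L$ begins with $w$, then $z$ is a product of words of $\ret_w$. In particular, $K_v\leq K_w$ when $w$ is a prefix of $v$.

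Let $\Gamma_w$ be the folding of a bouquet of loops labeled by the words of $\ret_w$, and let $o$ be its base vertex. It is strongly connected and $\pi(\Gamma_w,o)=K_w$. We write $g(w)$ for its number of vertices, which depends only on $K_w$. The following is a version of \cite[Proposition~6.2]{GO} which keeps track of sizes.

\begin{lemma}\label{l:sandwich}
Let $w\in L$ be non-empty and $m\geq1$.
\begin{enumerate}
\item If $m\leq|w|$, then $K_w\leq\pi(S_m,\rho_m(w))$ and $c_m\leq g(w)$.
\item If every word of $L_m$ contains $w$, then $g(w)\leq c_m$, and $\pi(S_m,\rho_m(v))\leq K_w$ for every $v\in L_m$ beginning with $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} By Lemma~\ref{l:paths}, each $r\in\ret_w$ labels a loop at $\rho_m(rw)=\rho_m(w)$. This gives the inclusion and a morphism $\Gamma_w\to S_m$. Given $v\in L_m$, choose $zvz'w\in L$ with $z$ beginning with $w$. Then $zvz'$ labels a loop at $o$ whose image visits $\rho_m(v)$. So the morphism is onto on vertices.

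\textbf{(2)} For $v\in L_m$, let $p$ be the prefix of $v$ before the first occurrence of $w$. It is a suffix of a return word, so it labels a unique path of $\Gamma_w$ ending at $o$. Let $f(v)$ be the origin of this path. Now let $av\in L_{m+1}$. If $av$ does not begin with $w$, then the prefix associated with $\init(av)$ is $ap$. If it does, then $f(\init(av))=o$ and $ap\in\ret_w$. In both cases, $(f(\init(av)),a,f(v))$ is an edge.

Lemma~\ref{l:universal} gives a morphism $S_m\to\Gamma_w$ which sends $\rho_m(v)$ to $o$ whenever $v$ begins with $w$. This proves the inclusion. Every $r\in\ret_w$ labels a path of $S_m$ ending at such a vertex, and the image of that path is the loop labeled $r$ at $o$. These loops cover $\Gamma_w$, so $g(w)\leq c_m$.
\end{proof}

\section{Proof of the criterion}
\label{s:main}

We use the fact that a finitely generated subgroup $H$ of $F(A)$ is not conjugate to a proper subgroup $H'$ of itself (see \cite[Lemma~19]{GGLS}). Indeed, by M.~Hall's theorem \cite{Hall}, the image of $H'$ would remain proper in the image of $H$ in some finite quotient, where conjugate subgroups have equal orders.

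\begin{proof}[Proof of Theorem~\ref{t:main}]
Conditions (2) and (3) are equivalent by Proposition~\ref{p:levels}(3).

\textbf{(1) implies (2).} Let $w\in L_m$ with $m\geq M$, and let $wb,wb'\in L_{m+1}$. The groups $K_{wb}\leq K_w$ are conjugate, hence equal. Choose $z$ beginning with $wb$ such that $zwb'\in L$. Then $z\in K_w=K_{wb}$, so $z$ labels a loop at $\rho_{m+1}(wb)$ by Lemma~\ref{l:sandwich}(1). It also labels a path from $\rho_{m+1}(wb)$ to $\rho_{m+1}(wb')$. These two vertices are therefore equal, and $w$ is fold-connected.

\textbf{(3) implies (1).} Let $w\in L$ with $|w|\geq M$. Choose $m$ and $v$ as in Lemma~\ref{l:sandwich}(2). The morphism $S_m\to S_M$ is an isomorphism, so
\[
K_w\leq\pi(S_M,\rho_M(w))=\pi(S_m,\rho_m(v))\leq K_w .
\]
Thus $K_w$ is one of the groups of $S_M$. These are all conjugate and have rank $n_M-c_M+1$.
\end{proof}

The proof also shows that all return groups equal $F(A)$ if and only if $c_m=1$ for all $m$.

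\section{Linearly recurrent languages}
\label{s:lr}

Let $\kappa\geq2$ be an integer. We call $L$ \emph{linearly recurrent with constant $\kappa$} if, for all $m\geq1$, every word of $L_{\kappa m}$ contains every word of $L_m$. Then $\Card(L_m)\leq\kappa m$, and the return words to a non-empty word $w$ have length at most $\kappa|w|$.

Suppose that $L$ is moreover \emph{aperiodic}, meaning that $\Card(L_m)$ is unbounded, or equivalently that $\Card(L_m)>m$ for all $m$. Then $L$ contains no $\kappa$-th power $v^\kappa$ with $v\neq\emptyw$, since such a word has at most $|v|$ factors of length $|v|$. Also, each return set has at most $4\kappa^3$ elements (\cite{DHS}; see \cite[Section~3.2]{D13}).

\begin{lemma}\label{l:spacing}
Suppose that $L$ contains no $\kappa$-th power. In a word of $L$, distinct occurrences of a non-empty word $z$ are more than $|z|/\kappa$ apart. Hence at most $\kappa$ of them start among any $|z|$ consecutive positions.
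\end{lemma}

\begin{proof}
Otherwise $z$ has a period at most $|z|/\kappa$, and so begins with a $\kappa$-th power.
\end{proof}

Call a vertex of $\Gamma_w$ \emph{plain} if it differs from $o$ and has exactly one incoming and one outgoing edge. The other vertices are \emph{nodes}. An \emph{arc} is a non-empty path between nodes whose inner vertices are plain. Each edge lies on exactly one arc, and each arc has length at most $g(w)$.

\begin{lemma}\label{l:arcs}
If $\Card(\ret_w)\leq d$, then $\Gamma_w$ has at most $2d$ nodes and at most $3d$ arcs.
\end{lemma}

\begin{proof}
Suppose there are $\nu$ nodes and $e$ arcs. The rank formula gives $e-\nu\leq d-1$. The vertex $o$ has degree at least $2$ and the other nodes have degree at least $3$, so $2e\geq3\nu-1$. Hence $\nu\leq2d-1$ and $e\leq3d-2$.
\end{proof}

To prove Theorem~\ref{t:gap}, we show that a digraph $\Gamma_w$ with $V$ vertices forces $c_m$ to be at least proportional to $V$ for some $m$ comparable to $V$, however long $w$ is. We use the rank of a word in an automaton, a standard device in the theory of codes.

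\begin{proof}[Proof of Theorem~\ref{t:gap}]
Put $d=4\kappa^3$, $R=2d+3d\kappa$ and $\delta=1/(3R(2\kappa)^R)$. Suppose that $(c_m)$ is unbounded. Then $L$ is aperiodic, since $c_m\leq\Card(L_m)$, and $g$ is unbounded by Lemma~\ref{l:sandwich}(1). Fix a non-empty $w\in L$ and put $V=g(w)$. It suffices to find $m\geq V$ with $c_m>\delta m$.

For $v\in L$, let $D(v)$ be the set of origins of the paths of $\Gamma_w$ labeled $v$, and let $r(v)=\Card(D(v))$. We have $r(v)\geq1$, because $v$ is a factor of a product of return words to $w$. Since $\Gamma_w$ is folded, $r(v')\leq r(v)$ whenever $v$ is a factor of $v'$.

We first check that $r(v)\leq R$ when $|v|\geq2V$. A path labeled $v$ is determined by the vertex it reaches after $V$ letters. There are at most $2d$ choices of a node. Suppose instead that this vertex is plain, at distance $t$ from the origin of an arc labeled $z$. As $0<t<|z|\leq V$, the path runs through the whole arc, so $z$ occurs in $v$ at position $V-t$. By Lemma~\ref{l:spacing}, this leaves at most $\kappa$ values of $t$ for each arc. The bound follows from Lemma~\ref{l:arcs}.

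Let $\overline r(m)$ and $\underline r(m)$ be the maximum and minimum of $r$ on $L_m$, and put $m_i=2V(2\kappa)^i$. Every word of $L_{m_{i+1}}$ contains every word of $L_{m_i+1}$, so
\[
1\leq\overline r(m_{i+1})\leq\underline r(m_i+1)\leq\overline r(m_i)\leq R .
\]
Hence $\underline r(m+1)=\overline r(m)$ for some $m=m_i$ with $i<R$.

Let $av\in L_{m+1}$ with $a\in A$. We have $D(av)\subseteq D(\init(av))$, and the edges labeled $a$ map $D(av)$ injectively into $D(v)$. By the choice of $m$, the three sets have the same size. Thus the edges labeled $a$ map $D(\init(av))$ bijectively onto $D(v)$.

Consider the digraph whose vertices are the sets of vertices of $\Gamma_w$, with an edge $(X,a,Y)$ when the edges labeled $a$ map $X$ bijectively onto $Y$. It is folded. By Lemma~\ref{l:universal}, $D$ takes at most $c_m$ values on $L_m$. These sets cover $\Gamma_w$, since every vertex lies on the loop of some $s\in\ret_w$, and $sw$ extends in $L$ to arbitrarily long products of return words. Therefore $c_m\geq V/R$, while $m\leq2V(2\kappa)^R$. This gives $c_m>\delta m$.
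\end{proof}

\begin{example}\label{e:slow}
Let $h$ be a non-decreasing unbounded function. Put $U_0=a$, $V_0=b$ and
\[
U_{k+1}=U_k^{2N_k}V_k,\qquad V_{k+1}=U_k^{2N_k+2}V_k,
\]
where $(N_k)$ is an increasing sequence of positive integers with $h(N_k)\geq2|U_k|+|V_k|$. The limit $x$ of the words $U_k$ is, for each $k$, a product of \emph{$k$-blocks} $U_k$ and $V_k$. Its language is uniformly recurrent. We show that $(c_m)$ is unbounded and that $c_m\leq h(m)$ for $m\geq N_0$.

For $k\geq1$, both $k$-blocks end with $U_k$. Conversely, every occurrence of $U_k$ ends at the end of a $k$-block. This is clear for $k=1$. If it holds for $k$, then in any occurrence of $U_kV_k$, the word $V_k$ is a product of $k$-blocks. Since $|U_k|<|V_k|<2|U_k|$, it is a single block $V_k$, and so it ends a $(k+1)$-block. This proves the assertion for $k+1$. Consequently $K_{U_k}$ is conjugate to $\langle U_k,V_k\rangle$, whose image in $\mathbb Z^2$ has index $2^k$. So $(c_m)$ is unbounded.

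Now let $N_k\leq m\leq N_{k+1}$ and $w=U_{k+1}^{2N_{k+1}}$. The words $U_{k+1}w$ and $U_{k+2}w$ are factors of $x$ beginning with $w$. Hence $K_w$ contains $U_{k+1}$ and $V_{k+1}$, and therefore $U_k^2$ and $V_k$. These two words label loops at $\rho_m(w)$ in $S_m$. The sequence $x$ is a product of them, and it labels a path from $\rho_m(w)$ which visits every vertex. Thus $c_m\leq2|U_k|+|V_k|\leq h(m)$.
\end{example}

\section{Patterns}
\label{s:patterns}

In this section, $L$ is the set of factors of a right-infinite sequence $x$, and $u_0=\emptyw,u_1,u_2,\dots$ are prefixes of $x$ of increasing lengths. We assume that $L$ contains no $\kappa$-th power, and that $\Card(\ret_{u_j})\leq d$ for $j\geq1$. Every aperiodic linearly recurrent language satisfies these assumptions.

Let $\theta_j\colon C_j^*\to A^*$ be a morphism mapping an alphabet $C_j$ bijectively onto $\ret_{u_j}$, with $C_0=A$ and $\theta_0$ the identity. Return sets are codes \cite{D98}, so there is a unique morphism $\alpha_j\colon C_{j+1}^*\to C_j^*$ with $\theta_{j+1}=\theta_j\alpha_j$. It records how the occurrences of $u_j$ cut the return words to $u_{j+1}$. Writing $H_j=K_{u_j}$, we have $H_0\geq H_1\geq\cdots$.

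We will show that a finite automaton reading $\alpha_0,\dots,\alpha_k$ can tell whether $H_k\neq H_{k+1}$. The idea is to desubstitute the digraph of $H_{k+1}$ level by level, and to forget the labels in the middle of its long arcs.

\begin{definition}
A \emph{pattern} over $C$ is a folded digraph over $C\sqcup\{*\}$ with a base vertex, in which the origin of each $*$-edge has no other outgoing edge, and its terminus has no other incoming edge. It is \emph{non-trivial} if some edge leads from the base vertex to a different vertex.

An \emph{expansion} of a pattern is obtained by replacing each $*$-edge by a non-empty path, with new inner vertices and with labels in $C\sqcup\{*\}$. A \emph{realization} is an expansion without $*$-edges.
\end{definition}

The condition on $*$-edges ensures that every expansion is again a pattern. In particular, realizations are folded whatever words are substituted. Note also that an expansion of an expansion is an expansion.

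\begin{definition}
Let $\alpha\colon C'^*\to C^*$ be non-erasing, and put $\alpha(*)=*$. Let $P'$ and $P$ be patterns over $C'$ and $C$. An \emph{$\alpha$-embedding} of $P'$ in $P$ is an injective map $\iota$ on vertices, preserving the base vertex, such that $\alpha(\gamma)$ labels a path from $\iota(p)$ to $\iota(q)$ for each edge $(p,\gamma,q)$ of $P'$. We write $P'\xrightarrow{\alpha}P$ if $P'$ has an $\alpha$-embedding in some expansion of $P$.
\end{definition}

\begin{lemma}\label{l:realize}
If $P'\xrightarrow{\alpha}P$, then every realization of $P'$ has an $\alpha$-embedding in some realization of $P$.
\end{lemma}

\begin{proof}
Let $\iota$ embed $P'$ in an expansion $\widetilde P$ of $P$. It maps distinct $*$-edges to distinct $*$-edges. Suppose that the given realization replaces each $*$-edge $e$ by the word $z_e$. In $\widetilde P$, replace $\iota(e)$ by $\alpha(z_e)$, and replace any remaining $*$-edge by an arbitrary letter. Extend $\iota$ by sending the inner vertex reached after a prefix $z$ of $z_e$ to the inner vertex reached after $\alpha(z)$. The extension is injective because $\alpha$ is non-erasing.
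\end{proof}

Let $O$ denote the pattern with a single vertex, a loop for each letter of the alphabet at hand, and no $*$-edge. Put
\[
B=3d(\kappa d^\kappa+3).
\]

\begin{proposition}\label{p:patterns}
For $k\geq0$, we have $H_k\neq H_{k+1}$ if and only if there are patterns $P_j$ over $C_j$, each with at most $B$ vertices, such that $P_k$ is non-trivial and
\begin{equation}\label{e:chain}
O\xrightarrow{\alpha_k}P_k\xrightarrow{\alpha_{k-1}}\cdots\xrightarrow{\alpha_1}P_1\xrightarrow{\alpha_0}P_0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that such a chain exists. Starting from $\Delta_{k+1}=O$, Lemma~\ref{l:realize} provides realizations $\Delta_j$ of $P_j$ and $\alpha_j$-embeddings of $\Delta_{j+1}$ in $\Delta_j$. By composition, $\Delta_j$ has a $\theta_j$-embedding in the folded digraph $\Delta_0$. Let $o$ be the base vertex of $\Delta_0$. Taking $j=k+1$ gives $H_{k+1}\leq\pi(\Delta_0,o)$. As $P_k$ is non-trivial, some edge of $\Delta_k$, say labeled $\gamma$, leads from the base vertex to a different vertex. By injectivity, $\theta_k(\gamma)$ labels a path from $o$ which is not a loop. So $\theta_k(\gamma)\notin\pi(\Delta_0,o)$, and $H_k\neq H_{k+1}$.

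Conversely, suppose that $H_k\neq H_{k+1}$, and put $\Gamma=\Gamma_{u_{k+1}}$. We build the chain in four steps.

\smallskip\noindent\textbf{Step 1: desubstituting $\Gamma$.}
The sequence $x$ is a product of return words to $u_{k+1}$, each used infinitely often. So it labels an infinite path from $o$ which covers $\Gamma$. Let $f(i)$ be the vertex reached after $i$ letters, and let $I_j$ be the set of occurrences of $u_j$ in $x$. Note that $I_{j+1}\subseteq I_j$.

For $0\leq j\leq k+1$, define a digraph $\Delta_j$ over $C_j$ with vertex set $f(I_j)$ and base vertex $o$. It has an edge $(f(i),\gamma,f(i'))$ whenever $i<i'$ are consecutive in $I_j$ and $x[i:i']=\theta_j(\gamma)$. Such an edge corresponds to a path of $\Gamma$ labeled $\theta_j(\gamma)$, so $\Delta_j$ is folded. The inclusion of vertex sets is an $\alpha_j$-embedding of $\Delta_{j+1}$ in $\Delta_j$, and $\Delta_{k+1}=O$.

The digraph $\Delta_k$ has more than one vertex, since otherwise $\ret_{u_k}\subseteq\pi(\Gamma,o)=H_{k+1}$. Hence it has an edge from $o$ to a different vertex.

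\smallskip\noindent\textbf{Step 2: defining the patterns.}
Consider an arc of $\Gamma$ with label $z$. For $0<t<|z|$, let $p_t$ be its plain vertex at distance $t$ from its origin. The path labeled $x$ starts at a node, so it can only visit $p_t$ by running through the whole arc. That is,
\begin{equation}\label{e:arc}
f(i)=p_t\ \Longrightarrow\
\begin{cases}
x[i-t:i-t+|z|]=z,\\
f(i-t+s)=p_s\quad\text{for }0<s<|z|.
\end{cases}
\end{equation}
Let $T_j$ be the set of occurrences $t$ of $u_j$ in $z$ with $0<t<|z|-|u_j|$. For any $t$ in this range and any $i$ with $f(i)=p_t$, implication \eqref{e:arc} shows that $i\in I_j$ if and only if $t\in T_j$.

It follows that if $t<t'$ are consecutive in $T_j$, then $\Delta_j$ has an edge from $p_t$ to $p_{t'}$, which is the only edge leaving $p_t$ and the only edge entering $p_{t'}$. When $\Card(T_j)\geq2$, these edges form a path from $p_{\min T_j}$ to $p_{\max T_j}$. We call it the \emph{$j$-segment} of the arc.

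Let $P_j$ be obtained from $\Delta_j$ by replacing the $j$-segment of each arc, when there is one, by a $*$-edge. Then $P_j$ is a pattern and $\Delta_j$ is a realization of it. Moreover $P_{k+1}=O$, and $P_k$ is non-trivial because $o$ lies on no segment.

\smallskip\noindent\textbf{Step 3: checking that $P_{j+1}\xrightarrow{\alpha_j}P_j$.}
On each arc, $T_{j+1}\subseteq T_j$. Whenever $\Card(T_{j+1})\geq2$, replace the part of the $j$-segment between $p_{\min T_{j+1}}$ and $p_{\max T_{j+1}}$ by a $*$-edge. This turns $\Delta_j$ into an expansion $\widetilde P$ of $P_j$. The vertices and the $*$-edges of $P_{j+1}$ all belong to $\widetilde P$.

Take any other edge $(f(i),\gamma,f(i'))$ of $P_{j+1}$, with $i<i'$ consecutive in $I_{j+1}$. The word $\alpha_j(\gamma)$ labels a path of $\Delta_j$ whose edges have origins $f(s)$ with $i\leq s<i'$. Suppose that one of these edges was removed in forming $\widetilde P$. Then, on some arc, $f(s)=p_t$ with $t_1\leq t<t_2$, where $t_1,t_2$ are consecutive in $T_{j+1}$. By \eqref{e:arc}, $s-t+t_1$ and $s-t+t_2$ are consecutive in $I_{j+1}$, so they equal $i$ and $i'$. Our edge then lies on a $(j+1)$-segment, a contradiction. Thus the path survives, and the inclusion is an $\alpha_j$-embedding of $P_{j+1}$ in $\widetilde P$.

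\smallskip\noindent\textbf{Step 4: counting vertices.}
A vertex of $P_j$ is a node, or the vertex $p_{\min T_j}$ or $p_{\max T_j}$ of some arc, or a vertex $p_t\in f(I_j)$ with $t\geq|z|-|u_j|$. By Lemma~\ref{l:arcs}, it suffices to show that each arc has at most $\kappa d^\kappa$ vertices of the last kind. There are none if $j=0$, so let $j\geq1$.

For each such $p_t$, choose $i\in I_j$ with $f(i)=p_t$, preceded by at least $\kappa$ elements of $I_j$. This is possible because the return word to $u_{k+1}$ containing a given position recurs infinitely often, with the same values of $f$ and the same occurrences of $u_j$. Call $x[i-|u_j|:i+|u_j|]$ the \emph{context} of $t$. Return words to $u_j$ are longer than $|u_j|/\kappa$ by Lemma~\ref{l:spacing}. Hence the context is well defined, and is determined by the $\kappa$ return words to $u_j$ which precede $i$. There are thus at most $d^\kappa$ contexts.

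Let $z'$ be the suffix of $z$ of length $h=\min(|z|,|u_j|)$, and put $s=t-(|z|-h)$, so that $0\leq s<h$. By \eqref{e:arc}, $z'$ occurs in the context of $t$ at position $|u_j|-s$. By Lemma~\ref{l:spacing}, at most $\kappa$ values of $t$ have the same context. This gives the required bound.
\end{proof}

\section{Substitutive languages}
\label{s:subst}

A sequence $x=\tau(y)$ as in Theorem~\ref{t:decide} is called \emph{primitive substitutive}, as is its language. One may effectively reduce to the case where $\tau$ is letter-to-letter \cite{D98}.

For a non-empty prefix $u$ of a uniformly recurrent sequence $x$, let $\Theta_{x,u}$ map $1,2,\dots$ to the return words to $u$, in order of first appearance. The \emph{derived sequence} $\mathcal D_u(x)$ is the unique sequence whose image under $\Theta_{x,u}$ is $x$. We need the following results of Durand.
\begin{itemize}
\item[(D1)] A primitive substitutive sequence is linearly recurrent, with a computable constant \cite[Section~3.2]{D13}. Hence its sets $L_m$ and $\ret_w$ are computable.
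\item[(D2)] Periodicity of a primitive substitutive sequence is decidable, and so is equality of two such sequences \cite{D12}.
\item[(D3)] A primitive substitutive sequence has finitely many derived sequences \cite{D98}.
\item[(D4)] If $v$ is a non-empty prefix of $x'=\mathcal D_u(x)$, then $w=\Theta_{x,u}(v)u$ is a prefix of $x$, with $\Theta_{x,w}=\Theta_{x,u}\Theta_{x',v}$ and $\mathcal D_w(x)=\mathcal D_v(x')$ (\cite{D98}; see \cite[Section~3.1]{D13}).
\end{itemize}

The next lemma is essentially \cite[Proposition~25]{GGLS}. We include a proof of the form that we need.

\begin{lemma}\label{l:durand}
Given an aperiodic primitive substitutive sequence $x$, one can compute morphisms $\psi\colon C^*\to A^*$ and $\alpha\colon C^*\to C^*$, and prefixes $u_1,u_2,\dots$ of $x$ of increasing lengths, such that $\psi\alpha^{j-1}$ maps $C$ bijectively onto $\ret_{u_j}$ for all $j\geq1$.
\end{lemma}

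\begin{proof}
Put $x_0=x$. Let $x_{j+1}$ be the derived sequence of $x_j$ on its first letter, and let $\beta_j$ be the corresponding morphism. By (D4) and (D1), there are computable prefixes $v_1,v_2,\dots$ of $x$ of increasing lengths with $\beta_0\cdots\beta_{j-1}=\Theta_{x,v_j}$ and $x_j=\mathcal D_{v_j}(x)$. The $\beta_j$ are thus computable.

By (D3), $x_i=x_{i+p}$ for some $i,p\geq1$. Then $\beta_{j+p}=\beta_j$ for $j\geq i$, and we may take
\[
\psi=\beta_0\cdots\beta_{i-1},\qquad\alpha=\beta_i\cdots\beta_{i+p-1},\qquad u_j=v_{i+(j-1)p}.
\]
For such a pair $(i,p)$, the words $\alpha^j(\gamma)$, $\gamma\in C$, are factors of the uniformly recurrent sequence $x_i$, and their lengths tend to infinity by Lemma~\ref{l:spacing}. So $\alpha$ is a primitive substitution with a fixed point $\alpha^\omega(1)$ beginning with $1$, and $x=\psi(\alpha^\omega(1))$. Conversely, these properties imply $x_i=\alpha^\omega(1)=x_{i+p}$, by uniqueness of derived sequences. They are decidable by (D2), so a suitable pair is found by enumeration.
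\end{proof}

We are now in the setting of Section~\ref{s:patterns}, with $\kappa$ given by (D1), $d=\Card(C)$, $\alpha_0=\psi$, and $\alpha_j=\alpha$ for $j\geq1$. Thus $H_j=\psi\alpha^{j-1}(F(C))$. The difficulty is that $\psi$ need not be injective on $F(C)$, so one equality $H_j=H_{j+1}$ has no evident effect on later terms. Patterns remove this difficulty.

In a pattern, each of the $d+1$ labels defines a partial map on the vertices. Up to isomorphism, the number of patterns over $C$ with at most $B$ vertices is therefore at most
\[
N=(B+1)^{B(d+1)+1}.
\]
Let $J=\{k\geq1 : H_k\neq H_{k+1}\}$.

\begin{proposition}\label{p:pump}
Let $k\in J$ with $k>N$.
\begin{enumerate}
\item There is $p$ with $1\leq p\leq N$ such that $k+\ell p\in J$ for all integers $\ell\geq-1$.
\item $g(u_{k+1})\geq|u_{k-N}|$.
\end{enumerate}
In particular, if $H_{N+1}=H_{2N+1}$, then $H_j=H_{N+1}$ for all $j>N$.
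\end{proposition}

\begin{proof}
Take the digraphs $\Gamma$, $\Delta_j$ and the patterns $P_j$ built in Steps 1 and 2 of the proof of Proposition~\ref{p:patterns}. There are indices $k-N\leq i<j\leq k$ such that $P_i$ and $P_j$ are isomorphic.

\textbf{(1)} All the arrows of \eqref{e:chain} between $P_j$ and $P_i$ are labeled $\alpha$. Deleting or repeating this portion gives chains of the same form. So Proposition~\ref{p:patterns} gives the result with $p=j-i$.

\textbf{(2)} Suppose that $P_i$ has no $*$-edge. Then $\Delta_i=P_i$ and $\Delta_j=P_j$ are isomorphic. For $\gamma\in C$, the word $\alpha^{k+1-j}(\gamma)$ labels a loop at the base vertex of $\Delta_j$, hence also of $\Delta_i$. Since $k-i\geq k+1-j$, the word $\alpha^{k-i}(\gamma)$ is a product of such words, and labels a loop there too. Thus $\theta_k(\gamma)=\theta_i\alpha^{k-i}(\gamma)$ labels a loop at $o$ in $\Gamma$. This gives $H_k\leq H_{k+1}$, a contradiction.

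So $P_i$ has a $*$-edge. The label of the corresponding arc contains $u_i$, whence $g(u_{k+1})\geq|u_i|\geq|u_{k-N}|$.

Finally, if $J$ has an element greater than $N$, then by (1) the least such element is at most $2N$. In that case $H_{N+1}\neq H_{2N+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:decide}]
First decide whether $x=\tau(y)$ is periodic. If it is, find $m_0\geq1$ with $\Card(L_{m_0+1})=\Card(L_{m_0})$. Every word of length at least $m_0$ has a single left extension, so it is fold-connected, and $c_m\leq c_{m_0}$ for all $m$.

Otherwise, compute $N$ and test whether $H_{N+1}=H_{2N+1}$. This amounts to checking whether the words of $\ret_{u_{N+1}}$ label loops at the base vertex of $\Gamma_{u_{2N+1}}$.

Suppose that equality holds, and put $m_0=\kappa|u_{N+1}|$. Given $m$, choose $j>N$ with $|u_j|\geq m$. By Lemma~\ref{l:sandwich} and Proposition~\ref{p:pump},
\[
c_m\leq g(u_j)=g(u_{N+1})\leq c_{m_0}.
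\]
Here, as in the periodic case, the required $M$ is the least integer with $c_M=c_{m_0}$. A spanning tree of $S_M$ then gives a basis of one of its groups.

Suppose that equality fails. Then $J$ has an element greater than $N$, so it contains an infinite arithmetic progression of difference at most $N$. Put $Q=\kappa^2\max_{\gamma\in C}|\alpha(\gamma)|$. For $j\geq1$, return words to $u_j$ have length between $|u_j|/\kappa$ and $\kappa|u_j|$, so
\[
|u_{j+1}|\leq\kappa|\theta_j\alpha(\gamma)|\leq Q|u_j|.
\]
For $m$ large, let $k$ be the largest element of $J$ with $\kappa|u_{k+1}|\leq m$. The next element of $J$ is at most $k+N$. By Proposition~\ref{p:pump}(2) and Lemma~\ref{l:sandwich}(2),
\[
m<\kappa|u_{k+N+1}|\leq\kappa Q^{2N+1}|u_{k-N}|\leq\kappa Q^{2N+1}g(u_{k+1})\leq\kappa Q^{2N+1}c_m .
\]
Since also $c_m\leq\Card(L_m)\leq\kappa m$, we have $c_m=\Theta(m)$.
\end{proof}

\section{Fold-connected example}
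\label{s:example}

We now prove Theorem~\ref{t:example}. The words $W_k$ are built with spacers, in the manner of Chacon's sequence. The point is that suffix-connectedness only uses one of the two implications in rule (F), while our spacers require both.

\subsection*{Step 1: the return groups}
Put $s_0=\emptyw$, $s_1=a$ and $s_2=aabaa$. For $i\in\{0,1,2\}$, let $\sigma(i)=01210i$ and $\tau(i)=bbs_i$. The substitution $\sigma$ is primitive, and $\tau\sigma^k(i)=W_ks_i$ by induction. Let $y$ be the fixed point of $\sigma$. Then $L$ is the set of factors of
\begin{equation}\label{e:blocks}
x=\tau(y)=W_k\,s_{y(0)}\,W_k\,s_{y(1)}\,W_k\,s_{y(2)}\cdots .
\end{equation}
Each word $W_ks_iW_k$ lies in $L$, so $K_{W_k}$ contains $W_k$, $a$ and $aabaa$. Hence $K_{W_k}=F(\{a,b\})$ and $g(W_k)=1$. By Lemma~\ref{l:sandwich}(1), $c_m=1$ for all $m$. So all return groups equal $F(\{a,b\})$.

\subsection*{Step 2: an obstruction}
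Call a map $\phi$ defined on $L_m$ \emph{cancellative} if, for $u,u'\in L_m$ and every letter $e$ with $ue,u'e\in L$,
\[
\phi(\tail(ue))=\phi(\tail(u'e))\ \Longrightarrow\ \phi(u)=\phi(u').
\]

\begin{claim}
If $M\geq1$ and all words of length at least $M$ are suffix-connected, then a cancellative map on $L_m$, with $m\geq M$, takes at most $\Card(L_M)$ values.
\end{claim}

\begin{proof}[Proof of the claim]
We use induction on $m$, the case $m=M$ being clear. Let $m>M$ and $pz\in L_{m-1}$. If $s,s'$ are left vertices of $\ext_{|p|+1}(z)$ with a common neighbor $t$, then $szt$ and $s'zt$ have the same suffix of length $m$. Cancelling the letters of $t$ one at a time gives $\phi(sz)=\phi(s'z)$. By suffix-connectedness, $\phi=\phi'\circ\tail$ for some map $\phi'$ on $L_{m-1}$.

It remains to see that $\phi'$ is cancellative. Let $ue,u'e\in L_m$ satisfy $\phi'(\tail(ue))=\phi'(\tail(u'e))$, that is, $\phi(ue)=\phi(u'e)$. Choose letters $h,h'$ with $hue,h'u'e\in L$. Then $\phi(hu)=\phi(h'u')$, that is, $\phi'(u)=\phi'(u')$.
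\end{proof}

\subsection*{Step 3: locating the blocks}
Call the copies of $W_k$ displayed in \eqref{e:blocks} the \emph{$k$-blocks}.

\begin{claim}
For $k\geq1$, every occurrence of $W_k$ in $x$ is a $k$-block.
\end{claim}

\begin{proof}[Proof of the claim]
Consider an occurrence of $W_{k+1}$ with $k\geq0$. The second and third copies of $W_k$ in its definition are $k$-blocks. For $k\geq1$, this holds by induction. For $k=0$, it holds because a single $a$ between two letters $b$ can only be the spacer $s_1$. These two blocks are followed by $ab$ and $aa$, so their spacers are $s_1$ and $s_2$. In $y$, the word $12$ occurs only at positions congruent to $1$ modulo $6$. Hence our occurrence is a $(k+1)$-block.
\end{proof}

\subsection*{Step 4: cancellative maps with many values}
Fix $k\geq1$, and put $W=W_k$ and $\ell=|W|$. Let $\Delta$ consist of a cycle $q_0,q_1,\dots,q_{\ell-1},q_0$ labeled $W$, together with the edges $(q_0,a,q_0)$ and $(q_0,a,q_{\ell-1})$. Since $W$ ends with $bb$, no two edges of $\Delta$ have the same label and the same terminus.

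Read $x$ in $\Delta$ as follows. Each $k$-block follows the cycle, each spacer $a$ follows the loop at $q_0$, and each spacer $aabaa$ follows the path
\[
q_0\xrightarrow{a}q_0\xrightarrow{a}q_{\ell-1}\xrightarrow{b}q_0\xrightarrow{a}q_0\xrightarrow{a}q_0 .
\]
After a $k$-block, $x$ continues as a product of the words $W$, $aW$ and $aabaaW$, which begin with $b$, $ab$ and $aa$. The only non-empty prefix common to two of them is $a$, and it leads to $q_0$ in both. So the current vertex is determined by the word read since the end of any earlier $k$-block.

Let $m$ be so large that every word of $L_m$ contains $W$. By Step 3, the current vertex is a function $\phi$ of the last $m$ letters read. Whenever $ue\in L_{m+1}$, the triple $(\phi(u),e,\phi(\tail(ue)))$ is an edge of $\Delta$. Hence $\phi$ is cancellative, and it takes $|W_k|$ values.

As $k$ is arbitrary, Step 2 shows that infinitely many words of $L$ are not suffix-connected. The $W_k$ are palindromes, so $L$ is closed under reversal, and the reversals of these words are not prefix-connected. This completes the proof of Theorem~\ref{t:example}.

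\section{Conclusion}

We close with two points that our methods leave open. First, the constant $N$ of Section~\ref{s:subst} is far too large for practical use.

\begin{question}
Does the last assertion of Proposition~\ref{p:pump} hold with $N$ polynomial in $\kappa$ and $d$?
\end{question}

Second, \cite[Question~10.1]{GO} asks for a systematic way to prove suffix-connectedness. For substitutive languages, Theorem~\ref{t:decide} decides the conclusion that suffix-connectedness was designed to give, but not that hypothesis itself.

\begin{question}
Is suffix-connectedness decidable for primitive substitutive languages?
\end{question}

\begin{thebibliography}{10}

\bibitem{BDD}
V.~Berth\'e, C.~De~Felice, F.~Dolce, J.~Leroy, D.~Perrin, C.~Reutenauer and G.~Rindone, \emph{Acyclic, connected and tree sets}, Monatsh. Math. \textbf{176} (2015), 521--550.

\bibitem{D98}
F.~Durand, \emph{A characterization of substitutive sequences using return words}, Discrete Math. \textbf{179} (1998), 89--101.

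\bibitem{D12}
F.~Durand, \emph{HD0L $\omega$-equivalence and periodicity problems in the primitive case}, Unif. Distrib. Theory \textbf{7} (2012), 199--215.

\bibitem{D13}
F.~Durand, \emph{Decidability of uniform recurrence of morphic sequences}, Internat. J. Found. Comput. Sci. \textbf{24} (2013), 123--146.

\bibitem{DHS}
F.~Durand, B.~Host and C.~Skau, \emph{Substitutional dynamical systems, Bratteli diagrams and dimension groups}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 953--993.

\bibitem{GGLS}
F.~Gheeraert, H.~Goulet-Ouellet, J.~Leroy and P.~Stas, \emph{Stability properties for subgroups generated by return words}, arXiv:2410.12534.

\bibitem{GO}
H.~Goulet-Ouellet, \emph{Suffix-connected languages}, Theoret. Comput. Sci. \textbf{923} (2022), 126--143; arXiv:2106.00452.

\bibitem{Hall}
M.~Hall, Jr., \emph{Coset representations in free groups}, Trans. Amer. Math. Soc. \textbf{67} (1949), 421--432.

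\bibitem{KM}
I.~Kapovich and A.~Myasnikov, \emph{Stallings foldings and subgroups of free groups}, J. Algebra \textbf{248} (2002), 608--668.

\bibitem{St}
J.~R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

\end{thebibliography}

\end{document}
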